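\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremnonum}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\CRb}{{\overline D}{}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title[Higher Laplacians and the heat equation]{Higher Laplacians on pseudo-Hermitian symmetric spaces via the heat equation}
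\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X=G/H$ be a simple pseudo-Hermitian symmetric space of rank $r$ whose isotropy representation is irreducible. Settling a conjecture of Engli\v{s} and Peetre, Schwarz proved that the $G$-invariant differential operators on $X$ form a polynomial algebra in the higher Laplacians $L_1,L_3,\ldots,L_{2r-1}$. We give a short proof. The eigenvalues of $\sum L_mt^m/m!$ come from a flat heat equation. The leading terms of their logarithm can be computed on a polydisc, and they are power sums multiplied by Catalan numbers.
\end{abstract}

\maketitle

\section*{Introduction}
Let $X=G/H$ be a semisimple symmetric space of rank $r$. Its $G$-invariant differential operators form a polynomial algebra $\DD_G(X)$ in $r$ variables, and one would like to have generators that come from the geometry of $X$. If $X$ is pseudo-Hermitian, the natural candidates are the higher Laplacians $L_m$, which are built from the metric and the $\bar\partial$-operator alone. They were introduced in \cite{EP96}, together with a conjecture that reads as follows for simple spaces.

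\begin{conjecture}[Engli\v{s}--Peetre]
Every invariant differential operator on a simple Hermitian symmetric space is a polynomial in the higher Laplacians.
\end{conjecture}

The purpose of this article is to give a short proof of the following stronger statement.

\begin{theoremnonum}[Schwarz \cite{Sc14}]
Suppose that $X=G/H$ is a simple pseudo-Hermitian symmetric space, that its isotropy representation is irreducible, and that its rank is $r$. Then
\[
 L_1,\ L_3,\ \ldots,\ L_{2r-1}
\]
are algebraically independent and generate $\DD_G(X)$. In addition, $L_{2k}$ belongs to $\CC[L_1,L_3,\ldots,L_{2k-1}]$ for every $k\geq1$.
\end{theoremnonum}

\noindent
\textbf{Former results and further comments.}
Ranks two and three of the conjecture are due to Zhang and to Engli\v{s}, respectively; see the account in \cite{Sc14}. In the Hermitian case, $L_m$ is, up to a constant, a sum of Shimura operators \cite{S90}. Sahi and Zhang \cite{SZ19} identified the eigenvalues of the individual summands with Okounkov's interpolation polynomials. We do not use these results.

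To our knowledge, the only earlier proof of the theorem in arbitrary rank is the one in \cite{Sc14}. The obstacle is that $L_m$ has order $2m$, while the decisive term has order $m+1$. Schwarz reaches this term through a formal language of nested commutators with three rewriting rules. He factorizes words, attaches graphs to them, computes the symbols of the words whose graphs are trees, and finally counts the trees produced by rewriting $L_m$.

We replace all of these steps by taking a logarithm. Define $K_m\in\DD_G(X)$ by the identity of formal power series
\begin{equation}\label{eq:K}
 \sum_{m\geq0}\frac{t^m}{m!}\,L_m=\exp\Bigl(\sum_{m\geq1}t^mK_m\Bigr),\qquad L_0=1.
\end{equation}
The eigenvalues of the left side are values of solutions of a flat heat equation. The equation for the logarithm of a solution shows at once that the eigenvalue of $K_m$ has degree at most $m+1$. The decisive term has thus become the leading term. It obeys a first order recursion, which restricts to a polydisc, and there the variables separate. What remains is a calculation in $SL_2$.

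From \cite{Sc14} we keep the expression for $L_m$ in the enveloping algebra, which we prove again, and the plan of relating the $L_m$ triangularly to power sums. Taking the logarithm in the heat equation is the Cole--Hopf transformation \cite{Co51,Ho50}. Its use as a substitute for expansions in graphs is familiar from statistical mechanics, see Brydges and Kennedy \cite{BK87}. The results quoted without proof are classical structure theory and the Harish-Chandra isomorphism, on which \cite{Sc14} relies as well.

\medskip
\noindent
\textbf{Organization.}
Section~\ref{sec:def} defines the operators. Section~\ref{sec:symm} states the classical facts and derives a formula for the eigenvalues of $L_m$. The theorem is proved in Section~\ref{sec:heat}. Section~\ref{sec:prod} treats powers of a space of rank one.

\section{Higher Laplacians on pseudo-Hermitian manifolds}\label{sec:def}
Let $X$ be a complex manifold with a compatible pseudo-Riemannian metric, and write $(\,|\,)$ for the complex bilinear extension of the metric. It identifies $(T^{0,1})^*$ with $T^{1,0}$. The $\bar\partial$-operator of the holomorphic bundle $T_k:=(T^{1,0})^{\otimes k}$ thereby becomes the \emph{covariant Cauchy--Riemann operator}
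\[
 \CRb\colon C^\infty(X,T_k)\to C^\infty(X,T_{k+1}).
\]
The form $\langle v|w\rangle:=(v|\overline w)$ induces a non-degenerate Hermitian form on each $T_k$. Let $\CRb^*$ be the formal adjoint of $\CRb$ with respect to these forms and the volume of the metric. The \emph{higher Laplacians} are
\[
 L_m:=(-\CRb^*)^m\,\CRb^m\colon C^\infty(X)\to C^\infty(X).
\]
They commute with the group $\Aut(X)$ of biholomorphic isometries. Multiplying the metric by a real number $c\neq0$ multiplies $L_m$ by $c^{-m}$, so the theorem does not depend on the scale of the metric.

\section{Higher Laplacians on simple pseudo-Hermitian symmetric spaces}\label{sec:symm}

\subsection{Pseudo-Hermitian symmetric spaces}
In this section and the next, $X=G/H$ satisfies the hypotheses of the theorem. Let $\fg=\fh\oplus\fq$ be the eigenspace decomposition for the involution $\sigma$ of $X$. We take the following facts from \cite{Sh71}. The group $H$ is connected, $\fg_\CC$ is simple, and the metric on $\fq$ is a real multiple of the Killing form. A central element of $\fh_\CC$ defines a grading
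\[
 \fg_\CC=\fq_-\oplus\fh_\CC\oplus\fq_+,
\]
where the abelian subalgebras $\fq_-$ and $\fq_+=\overline{\fq_-}$ are the fibers of $T^{1,0}$ and $T^{0,1}$ at the base point.

Choose a Cartan involution $\theta$ of $\fg$ commuting with $\sigma$. The fixed points of $Z\mapsto\sigma\theta\overline Z$ form a real form of $\fg_\CC$ on which $\sigma$ is a Cartan involution. Hence $(\fg_\CC,\fh_\CC)$ is also the complexified pair of an irreducible non-compact Hermitian symmetric space of rank $r$. Harish-Chandra's strongly orthogonal roots \cite{HC56} and Moore's restricted root theorem \cite{Mo64} therefore provide mutually commuting standard $\mathfrak{sl}_2$-triples
\[
 (E_j,H_j,F_j)\in\fq_+\times\fh_\CC\times\fq_-,\qquad 1\leq j\leq r,
\]
with the following properties. Here $\epsilon_1,\ldots,\epsilon_r$ is the standard basis of $\ZZ^r$.
\begin{enumerate}
\item[(S1)] The elements $A_j:=E_j+F_j$ span a Cartan subspace $\fa$ of $\fq_\CC$. Its Weyl group $W$ consists of all signed permutations of the $A_j$.
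\item[(S2)] Each weight of $(\ad H_1,\ldots,\ad H_r)$ on $\fq_+$ has the form $2\epsilon_j$, $\epsilon_j$, or $\epsilon_i+\epsilon_j$ with $i\neq j$. The weight space of $2\epsilon_j$ is $\CC E_j$.
\item[(S3)] The Killing form takes the same positive value on all the pairs $(E_j,F_j)$.
\end{enumerate}
We scale the metric so that $(E_j|F_j)=1$. Fix a basis $X_1,\ldots,X_n$ of $\fq_+$ consisting of weight vectors, with $X_j=E_j$ for $j\leq r$. The dual basis $Y_1,\ldots,Y_n$ of $\fq_-$ has the opposite weights, and $Y_j=F_j$ for $j\leq r$.

\subsection{Invariant differential operators}
Let $\sU$ be the enveloping algebra of $\fg_\CC$, and let $\sR_U$ be the left invariant differential operator defined by $U\in\sU$. Acting on right $H$-invariant functions gives a surjective homomorphism $\sR\colon\sU^H\to\DD_G(X)$ with kernel $\sU^H\cap\sU\fh_\CC$. In particular, $\DD_G(X)$ depends only on the pair $(\fg_\CC,\fh_\CC)$.

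The element $A_1+2A_2+\cdots+rA_r$ of $\fa$ is regular. Let $\fn\subseteq\fg_\CC$ be the sum of its eigenspaces with \emph{negative} eigenvalues, and let $\rho\in\fa^*$ be half the trace of $\fa$ on $\fn$. Then $\fg_\CC=\fn\oplus\fa\oplus\fh_\CC$. For each $U\in\sU$ there is a unique $U_\fa\in S\fa=\Pol(\fa^*)$ with $U-U_\fa\in\fn\,\sU+\sU\fh_\CC$. Harish-Chandra's theorem states that
\[
 \gamma\colon\DD_G(X)\to\Pol(\fa^*)^W,\qquad
 \gamma(\sR_U)(\lambda):=U_\fa(\lambda+\rho),
\]
is an isomorphism of algebras. For these facts see \cite[Ch.~II, \S\S\,4--5]{He84}.

\subsection{Generators}
On $\fa^*$ we use the coordinates $\lambda_j:=\frac12\lambda(A_j)$. By (S1), the $W$-invariants are the symmetric polynomials in $\lambda_1^2,\ldots,\lambda_r^2$. For $k\geq1$ put
\[
 D_k:=\gamma^{-1}(\lambda_1^{2k}+\cdots+\lambda_r^{2k}),\qquad
 \DD_k:=\CC[D_1,\ldots,D_k],
\]
and let $\DD_0:=\CC$. By Newton's identities, $D_1,\ldots,D_r$ are algebraically independent and $\DD_r=\DD_G(X)$. The same identities express a symmetric polynomial of degree at most $k$ through the first $k$ power sums. Thus, for all $k\geq0$ and $D\in\DD_G(X)$,
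\begin{equation}\label{eq:low}
 \deg\gamma(D)\leq2k+1\quad\Longrightarrow\quad D\in\DD_k.
\end{equation}

\subsection{Higher Laplacians}
Let $G_\CC$ be a connected complex Lie group with Lie algebra $\fg_\CC$. Every $g\in G_\CC$ near the identity has a unique factorization
\begin{equation}\label{eq:iwasawa}
 g=\exp(N)\exp(a(g))\exp(Z)
\end{equation}
with small $N\in\fn$, $a(g)\in\fa$ and $Z\in\fh_\CC$, and $a$ is holomorphic. Writing $x=\sum x_\alpha X_\alpha\in\fq_+$ and $y=\sum y_\alpha Y_\alpha\in\fq_-$, we set
\begin{equation}\label{eq:phi}
 \varphi(x,y):=\lambda\bigl(a(\exp y\,\exp x)\bigr),\qquad
 \Delta:=\sum_{\alpha=1}^n\partial_{x_\alpha}\partial_{y_\alpha}.
\end{equation}
So $\varphi$ is a holomorphic germ at $0$ which depends linearly on $\lambda\in\fa^*$.

\begin{proposition}\label{prop:eigenvalue}
We have $L_m=\sR_{U_m}$, where
\begin{equation}\label{eq:Um}
 U_m:=\sum_{\alpha_1,\ldots,\alpha_m=1}^n
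 Y_{\alpha_1}\cdots Y_{\alpha_m}X_{\alpha_m}\cdots X_{\alpha_1}\in\sU^H.
\end{equation}
Consequently, $\gamma(L_m)(\lambda-\rho)=(\Delta^me^\varphi)(0)$.
\end{proposition}

\begin{proof}
View tensor fields as $H$-equivariant maps on $G$. The Levi-Civita connection of a symmetric space is its canonical connection \cite[Ch.~XI]{KN69}, that is, $\nabla_Z=\sR_Z$ for $Z\in\fq_\CC$. The complex structure is invariant, hence parallel, so $\bar\partial$ is the $(0,1)$-part of $\nabla$ on each $T_k$. This gives
\[
 \CRb F=\sum_\alpha\sR_{X_\alpha}F\otimes Y_\alpha
\]
for a section $F$ of $T_k$. Let $\Phi=\sum_\beta\Phi_\beta\otimes Y_\beta$ be a compactly supported section of $T_{k+1}$. Since $\sum_\alpha(Y_\alpha|\overline Y_\beta)X_\alpha=\overline Y_\beta$, we have pointwise
\[
 \langle\CRb F|\Phi\rangle+\sum_\beta\langle F|\sR_{Y_\beta}\Phi_\beta\rangle
 =\sum_\beta\sR_{\overline Y_\beta}\langle F|\Phi_\beta\rangle.
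\]
The right side is the divergence of the vector field $\sum_\beta\langle F|\Phi_\beta\rangle\overline Y_\beta$, so its integral over $X$ vanishes. Hence $-\CRb^*\Phi=\sum_\beta\sR_{Y_\beta}\Phi_\beta$. Iterating the formulas for $\CRb$ and $-\CRb^*$ proves $L_m=\sR_{U_m}$.

Near the identity of $G_\CC$, the function $f(g):=e^{\lambda(a(g))}$ is left invariant under $\exp\fn$ and right invariant under $\exp\fh_\CC$, and $f(\exp A)=e^{\lambda(A)}$ for $A\in\fa$. Therefore $(\sR_Uf)(1)=U_\fa(\lambda)$ for all $U\in\sU$. Since $\fq_-$ and $\fq_+$ are abelian,
\[
 (\sR_{U_m}f)(1)=\Delta^mf(\exp y\,\exp x)\big|_{x=y=0}=(\Delta^me^\varphi)(0).\qedhere
\]
\end{proof}

\section{A heat equation}\label{sec:heat}
By Proposition~\ref{prop:eigenvalue}, the eigenvalue of $\sum L_mt^m/m!$ is the value at the origin of $e^{t\Delta}e^\varphi$. We now determine the leading terms of its logarithm. All series in $t$ are formal.

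\subsection{The logarithm}
In the first lemma, $\varphi$ may be any holomorphic germ at $0\in\CC^n\times\CC^n$ that depends linearly on a parameter $\lambda\in\CC^r$. Define germs $u_0=\varphi,u_1,u_2,\ldots$ by
\begin{equation}\label{eq:u}
 \sum_{m\geq0}\frac{t^m}{m!}\,\Delta^me^\varphi=e^u,\qquad u=\sum_{m\geq0}t^mu_m.
\end{equation}

\begin{lemma}\label{lem:log}
Each $u_m$ is a polynomial in $\lambda$ of degree at most $m+1$. Its homogeneous part $v_m$ of degree $m+1$ satisfies $v_0=\varphi$ and
\begin{equation}\label{eq:HJ}
 (m+1)\,v_{m+1}=\sum_{k+l=m}\ \sum_{\alpha=1}^n
 \partial_{x_\alpha}v_k\;\partial_{y_\alpha}v_l.
\end{equation}
\end{lemma}

\begin{proof}
Divide the heat equation $\partial_te^u=\Delta e^u$ by $e^u$ and take the coefficient of $t^m$:
\[
 (m+1)\,u_{m+1}=\Delta u_m+\sum_{k+l=m}\ \sum_{\alpha=1}^n
 \partial_{x_\alpha}u_k\;\partial_{y_\alpha}u_l.
\]
The first assertion follows by induction. The term $\Delta u_m$ has no part of degree $m+2$ in $\lambda$, which gives \eqref{eq:HJ}.
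\end{proof}

Our model case is $n=r=1$, with parameter $\mu$ and germ $\mu s$, where
\[
 s(x,y):=\log(1+y)+\log(1+x+xy).
\]
In this case $v_m$ has the form $\mu^{m+1}s_m(x,y)$. We put $b_m:=s_m(0)$.

\subsection{Restriction to the polydisc}
The next lemma reduces every $X$ to the model case.

\begin{lemma}\label{lem:polydisc}
For the germ $\varphi$ in \eqref{eq:phi},
\[
 v_m(0)=b_m\,(\lambda_1^{m+1}+\cdots+\lambda_r^{m+1}).
\]
\end{lemma}

\begin{proof}
Let $P$ be the span of all $E_j$ and $F_j$. It is defined by $x_\alpha=y_\alpha=0$ for $\alpha>r$. We prove by induction on $m$ that
\begin{equation}\label{eq:separate}
 v_m|_P=\sum_{j=1}^r\lambda_j^{m+1}s_m(x_j,y_j).
\end{equation}

For $m=0$, integrate the $r$ triples to a homomorphism $SL_2(\CC)^r\to G_\CC$. The element $H_j+E_j-F_j$ has eigenvalue $-2$ under $\ad A_j$ and commutes with the other $A_i$, so it lies in $\fn$. On $P$ we may therefore compute \eqref{eq:iwasawa} in each copy of $SL_2(\CC)$ separately, where it reads
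\[
 \begin{pmatrix}1&x_j\\y_j&1+x_jy_j\end{pmatrix}
 =\exp\begin{pmatrix}\nu&\nu\\-\nu&-\nu\end{pmatrix}\,
  \exp\begin{pmatrix}0&a_j\\a_j&0\end{pmatrix}\,
  \begin{pmatrix}d&0\\0&d^{-1}\end{pmatrix}.
\]
Multiplying on the left by the row vector $(1,1)$ gives
\[
 (1+y_j,\ 1+x_j+x_jy_j)=e^{a_j}(d,\ d^{-1}).
\]
Hence $2a_j=s(x_j,y_j)$, and $\varphi|_P=\lambda(\sum a_jA_j)=\sum\lambda_js(x_j,y_j)$.

For the induction step, consider $\tau_j:=\exp(\pi iH_j)\in G_\CC$. The map $\Ad\tau_j$ multiplies a vector of weight $(w_1,\ldots,w_r)$ by $(-1)^{w_j}$. It fixes $P\supseteq\fa$ pointwise, so it preserves $\fn$, and it also preserves $\fh_\CC$. Thus $a(\tau_jg\tau_j^{-1})=a(g)$, and $\varphi$ is invariant under $\Ad\tau_j$. Since $x_\alpha$ and $y_\alpha$ are multiplied by the same sign, \eqref{eq:HJ} shows that every $v_k$ is invariant too.

If $\alpha>r$, then by (S2) some $\Ad\tau_j$ changes the signs of $x_\alpha$ and $y_\alpha$. It follows that $\partial_{x_\alpha}v_k$ and $\partial_{y_\alpha}v_k$ vanish on $P$. So only the derivatives tangent to $P$ survive when \eqref{eq:HJ} is restricted to $P$. The induction hypothesis now yields
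\begin{align*}
 (m+1)\,v_{m+1}|_P
 &=\sum_{j=1}^r\lambda_j^{m+2}\sum_{k+l=m}(\partial_xs_k\,\partial_ys_l)(x_j,y_j)\\
 &=(m+1)\sum_{j=1}^r\lambda_j^{m+2}s_{m+1}(x_j,y_j),
\end{align*}
where the last equality is \eqref{eq:HJ} in the model case.
\end{proof}

\subsection{The disc}
Let $C_k:=\frac1{k+1}\binom{2k}{k}$ be the Catalan numbers. Their generating function $C(w)=\sum C_kw^k$ satisfies $C=1+wC^2$.

\begin{lemma}\label{lem:disc}
For all $k\geq0$ we have $(2k+1)\,b_{2k+1}=(-1)^kC_k$.
\end{lemma}

\begin{proof}
We work in the model case. The $m$-th derivative in $x$ of $e^{\mu s}=(1+y)^\mu(1+x(1+y))^\mu$ at $x=0$ is $\mu(\mu-1)\cdots(\mu-m+1)(1+y)^{\mu+m}$. Differentiating $m$ times in $y$, we recover the known eigenvalues for the disc (compare \cite{EP96,SZ19}):
\begin{equation}\label{eq:disc}
 \ell_m:=(\Delta^me^{\mu s})(0)=\prod_{i=0}^{m-1}(\mu-i)(\mu+i+1).
\end{equation}
Thus $\ell_{m+1}+m(m+1)\ell_m=(\mu^2+\mu)\ell_m$. For $z:=\sum\ell_mt^m/m!$ this says $z'+(t^2z')'=(\mu^2+\mu)z$, and so $q:=z'/z$ satisfies
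\begin{equation}\label{eq:riccati}
 q+(t^2q)'+t^2q^2=\mu^2+\mu.
\end{equation}
The coefficient of $t^m$ in $q$ is $(m+1)u_{m+1}(0)$. By Lemma~\ref{lem:log}, it equals $(m+1)b_{m+1}\mu^{m+2}$ plus terms of lower degree. Collect the monomials $t^m\mu^{m+2}$ in \eqref{eq:riccati}. The term $(t^2q)'$ contains none of them, and we obtain
\[
 B+t^2B^2=1,\qquad B:=\sum_{m\geq0}(m+1)\,b_{m+1}t^m.
\]
This equation determines the coefficients of $B$ recursively, and $C(-t^2)$ solves it. Hence $B=C(-t^2)$.
\end{proof}

\subsection{Main result}
The three lemmas give the triangular relation between the higher Laplacians and the $D_k$.

\begin{theorem}\label{thm:triangular}
For every $k\geq0$,
\[
 L_{2k}\in\DD_k\qquad\text{and}\qquad
 L_{2k+1}\in(-1)^k\,(2k)!\,C_k\,D_{k+1}+\DD_k.
\]
\end{theorem}

\begin{proof}
Apply the homomorphism $D\mapsto\gamma(D)(\lambda-\rho)$ to \eqref{eq:K}. By Proposition~\ref{prop:eigenvalue} and \eqref{eq:u}, and because $\varphi(0)=0$, we get $\gamma(K_m)(\lambda-\rho)=u_m(0)$. The shift by $\rho$ does not change leading terms, so Lemmas~\ref{lem:log} and~\ref{lem:polydisc} give
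\begin{equation}\label{eq:top}
 \gamma(K_m)=b_m\sum_{j=1}^r\lambda_j^{m+1}+\text{terms of degree at most $m$}.
\end{equation}
By \eqref{eq:low}, the operators $K_1,\ldots,K_{2k}$ and $K_{2k+1}-b_{2k+1}D_{k+1}$ lie in $\DD_k$. By \eqref{eq:K}, the difference $L_m-m!\,K_m$ is a polynomial in $K_1,\ldots,K_{m-1}$ for $m\geq1$. Hence $L_{2k}$ and $L_{2k+1}-(2k+1)!\,b_{2k+1}D_{k+1}$ lie in $\DD_k$. Lemma~\ref{lem:disc} evaluates the constant.
\end{proof}

\begin{proof}[Proof of the theorem of the introduction]
Since $C_k\neq0$, Theorem~\ref{thm:triangular} and induction on $k$ show that
\[
 \CC[L_1,L_3,\ldots,L_{2k-1}]=\DD_k\qquad\text{for all }k\geq1,
\]
and this algebra contains $L_{2k}$. For $k=r$ it is $\DD_G(X)$, a domain of transcendence degree $r$. Its $r$ generators $L_1,L_3,\ldots,L_{2r-1}$ are therefore algebraically independent.
\end{proof}

\section{Higher Laplacians on products}\label{sec:prod}
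The logarithm also accounts for the result on products in \cite[\S\,4]{Sc14}, which for two or three discs goes back to \cite{EP96}.

\begin{theorem}
Let $X_1$ be as in Section~\ref{sec:symm} and of rank one, and let $X=X_1^N$. Then the $\Aut(X)$-invariant differential operators on $X$ form a polynomial algebra in $L_1,L_3,\ldots,L_{2N-1}$, and $L_{2k}\in\CC[L_1,L_3,\ldots,L_{2k-1}]$ for all $k\geq1$.
\end{theorem}

\begin{proof}
The derivation of \eqref{eq:Um} does not use simplicity. It shows that the series $\sum L_mt^m/m!$ of $X$ is the product of those of the factors. Hence $K_m$ is the sum of the corresponding operators of the factors. So $\gamma(K_m)$ is a symmetric polynomial in $\lambda_1^2,\ldots,\lambda_N^2$, and it satisfies \eqref{eq:top} with $r=N$. The arguments following \eqref{eq:top} now prove both assertions for the algebra of those $G$-invariant operators that commute with permutations of the factors. This algebra contains all $\Aut(X)$-invariant operators. The reverse inclusion holds because its generators $L_m$ are $\Aut(X)$-invariant.
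\end{proof}

\begin{remark}
In our normalization, the constant given at the end of \cite[\S\,3]{Sc14} becomes $(-1)^k(2k)!\binom{2k}{k}$, which is $k+1$ times the one in Theorem~\ref{thm:triangular}. Only its non-vanishing is needed for the main theorem. As a check on our value, take the product of two discs, and let $\Lambda_1,\Lambda_2$ be the first Laplacians of the factors. Then \eqref{eq:disc} gives
\[
 L_3=-2(\Lambda_1^2+\Lambda_2^2)+L_1^3-6L_1^2+12L_1,
\]
in agreement with $-2!\,C_1=-2$.
\end{remark}

\end{document}
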